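\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Unimodality and the degree bound for triangular bases]{A short proof of unimodality and the degree bound for triangular bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li proved that the Laurent coefficients of the triangular basis of a bipartite quantum cluster algebra are symmetric and unimodal, with degree bounded by an explicit quadratic function. We give a short proof that starts from the definition of the basis. It applies the decomposition theorem to vector bundles over products of Grassmannians, and needs no Nakajima quiver varieties, transversal slices, dual canonical basis or change of seed. The proof works for every acyclic quiver. It also yields the exact degrees and the exact support.
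\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Let $B=(b_{jk})$ be a skew-symmetric integer $n\times n$ matrix, and let $Q$ be the quiver with $b_{kj}$ arrows $j\to k$ whenever $b_{kj}>0$. We assume that $Q$ is acyclic, and number its vertices so that $j<k$ for every arrow $j\to k$. This includes the \emph{bipartite} case, in which each vertex is a source or a sink. The principal quantization is given by
\[
\tilde B=\begin{pmatrix}B\\ \mathbf I_n\end{pmatrix},\qquad
\Lambda=\begin{pmatrix}0&-\mathbf I_n\\ \mathbf I_n&-B\end{pmatrix}.
\]
The quantum torus has $\Z[t^{\pm1}]$-basis $\{X^m:m\in\Z^{2n}\}$ and product $X^mX^{m'}=t^{\Lambda(m,m')}X^{m+m'}$. An element is \emph{bar-invariant} if all its coefficients are fixed by $t\mapsto t^{-1}$.

Write $\N=\Z_{\ge0}$. Let $\eps_k$ be the $k$th unit vector, $b_k$ the $k$th column of $\tilde B$, and $[\,\cdot\,]_+$ the entrywise positive part. Put $X'_k=X^{-\eps_k+[-b_k]_+}+X^{-\eps_k+[b_k]_+}$. The \emph{standard monomials} are the elements
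\begin{equation}\label{eq:def}
E_a=t^{\nu}X^{(p,z)}(X'_1)^{c_1}\cdots(X'_n)^{c_n},
\qquad c,p\in\N^n,\quad c\cdot p=0,\quad z\in\Z^n .
\end{equation}
Here $\nu\in\Z$ and $a\in\Z^{2n}$ are defined by requiring that the right side becomes $X^a$ when each $X'_k$ is replaced by $X^{-\eps_k+[-b_k]_+}$. Each $a\in\Z^{2n}$ occurs exactly once (see Section~\ref{sec:alg}).

Let $\cL$ be the $\Z[t]$-span of the standard monomials. The \emph{triangular basis} element $C_a$ of Berenstein and Zelevinsky \cite[Theorem 1.4]{BZ} is the unique bar-invariant element of $E_a+t\cL$. We label it by its leading exponent $a$, as in Theorem~1.1 and the examples of \cite{Li}. Its label in \cite{BZ} is $(p-c,z)$. Our $t$ and $Q$ are called $\mathbf v$ and $\mathcal Q^{\rm op}$ in \cite{Li}.

A Laurent polynomial $\sum_s\lambda_st^s\in\N[t^{\pm1}]$ is \emph{symmetric and unimodal} if $\lambda_{-s}=\lambda_s\ge\lambda_{s+2}$ for all $s\ge0$. Its degree is its largest exponent, and $\deg 0=-\infty$.

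\begin{theorem}\label{thm:main}
Let $Q$ be acyclic and $a\in\Z^{2n}$. Then $C_a=\sum_{v\in\N^n}e_vX^{a+\tilde Bv}$, where each $e_v\in\N[t^{\pm1}]$ is symmetric and unimodal, and
\[
\deg e_v\le f(v):=-\sum_{j=1}^n(a_j+v_j)v_j+\sum_{h:j\to k}v_jv_k .
\]
The last sum is over all arrows of $Q$. In particular, $e_v\ne0$ only if $f(v)\ge0$.
\end{theorem}

\subsection*{Previous work}
Lee, Li, Rupel and Zelevinsky \cite{LLRZ} conjectured a description of the support of $C_a$ in rank two. Li proved it in the skew-symmetric case \cite{Li2}, and then proved Theorem~\ref{thm:main} for bipartite $Q$ \cite[Theorem 1.1]{Li}. That is the only proof of the bipartite theorem known to us. Before its short last step, it has three stages.
\begin{enumerate}
\item It stratifies Nakajima's graded quiver varieties \cite{Na}, determines the nonempty strata, and shows that they are smooth and irreducible \cite[\S3]{Li}.
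\item It constructs algebraic transversal slices. These show that the local systems in the decomposition theorem are trivial, and they match the multiplicities for different varieties \cite[\S4]{Li}.
\item It builds a dual canonical basis from these multiplicities and identifies it with the triangular basis of a mutated seed \cite[\S5]{Li}. It returns to the initial seed by the seed-independence theorem \cite[Theorem 1.6]{BZ}.
\end{enumerate}
For acyclic $Q$, Qin \cite{Qin} identified the triangular basis with the basis that Kimura and Qin \cite{KQ} obtain from graded quiver varieties. An approach through that identification would again rest on the theory of those varieties.

\subsection*{What is new}
Our main contribution is a proof that dispenses with these three stages. It uses no theorem about cluster algebras, quantum groups or quiver varieties. Its one deep input, which Li also uses, is the decomposition theorem together with relative hard Lefschetz. Three observations make it short.
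\begin{itemize}
\item In the \emph{initial} seed, each coefficient of $E_a$ is a shifted Poincar\'e polynomial of a product of Grassmannians. This suggests simple maps whose nonempty fibres are all such products.
\item The cohomology of each fibre is restricted from one fixed variety. Hence there is no monodromy.
\item The summands supported away from the origin need not be identified. It suffices to show that they contribute elements of $\cL$, and for this an upper bound on the dimension of their supports is enough.
\end{itemize}
Sections~\ref{sec:alg}--\ref{sec:proof} contain the whole proof. Section~\ref{sec:exact} is a complement. It shows that every nonzero $e_v$ has degree exactly $f(v)$, and it determines the support of $C_a$, a problem left open in \cite[\S1]{Li}.

Several ideas are borrowed. Deducing triangularity from the support condition for intersection complexes goes back to Kazhdan and Lusztig \cite{KL}, and Nakajima \cite{Na} used it for cluster algebras. Our maps are of the type introduced by Lusztig \cite{Lu}. Lemma~\ref{lem:lattice} plays the role of \cite[Lemma 5.5]{Li}, and Step~5 below is Li's last step. We prove both here.

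\section{Standard monomials}\label{sec:alg}

Let $A=[B]_+$, so that $A_{kj}$ is the number of arrows $j\to k$. The matrix $A$ is strictly lower triangular, and $B=A-A^T$. We have $X'_k=X^{g_k}+X^{g_k+b_k}$ with $g_k=(A^T\eps_k-\eps_k,0)$. So in \eqref{eq:def},
\begin{equation}\label{eq:a}
a=(p-c+A^Tc,\ z).
\end{equation}
Given $a$, this equation determines $p_k-c_k$, and hence $p_k$ and $c_k$, successively for $k=n,\dots,1$. Thus each $a$ occurs exactly once.

For integers $0\le l\le m$ let $\qb ml=\prod_{s=1}^l(t^{m-s+1}-t^{-m+s-1})/(t^s-t^{-s})$, and let $\qb ml=0$ for other $l$. For vectors put $\qb cv=\prod_k\qb{c_k}{v_k}$. For $c\in\N^n$ and $p,q,z\in\Z^n$ define
\begin{align*}
T_{p,q,z}(v,w)&=t^{\,w\cdot Av+p\cdot v+q\cdot w}\,X^{(p+q-v-w+Av+A^Tw,\ z+v)},\\
M(c;p,q,z)&=\sum_{v+w=c}\qb cv\,T_{p,q,z}(v,w),
\end{align*}
where $v,w$ range over $\N^n$. Expanding the exponents shows that, whenever $\alpha+\beta=u+r$ in $\N^n$,
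\begin{equation}\label{eq:shift}
T_{p,q,z}(v+u,w+r)
=t^{\,r\cdot Au+p\cdot u+q\cdot r+\alpha\cdot v+\beta\cdot w}\;
T_{p+A^Tr-\alpha,\ q+Au-\beta,\ z+u}(v,w).
\end{equation}

\begin{lemma}\label{lem:E}
The standard monomial \eqref{eq:def} is
\[
E_a=\sum_{v+w=c}\qb cv\,t^{\,w\cdot Av}X^{a+\tilde Bv}=M(c;p,0,z).
\]
\end{lemma}

\begin{proof}
Since $\tilde B^T\Lambda=(\mathbf I_n\ \ 0)$, we have $\Lambda(b_k,m)=m_k$ for all $m$. In particular $\Lambda(g_k,g_k+b_k)=1$, so the quantum binomial formula gives
\[
(X'_k)^{c_k}=\sum_{v_k}\qb{c_k}{v_k}X^{c_kg_k+v_kb_k}.
\]
For $j<k$ we have $\Lambda(g_j,g_k)=\Lambda(g_j,b_k)=0$ and $\Lambda(b_j,g_k)=-\Lambda(b_j,b_k)=A_{kj}$. Hence
\[
\Lambda(c_jg_j+v_jb_j,\ c_kg_k+v_kb_k)=(c_k-v_k)A_{kj}v_j ,
\]
and these exponents add up to $w\cdot Av$. Since $c\cdot p=0$ and $0\le v\le c$, we have $\Lambda((p,z),\tilde Bv)=-p\cdot v=0$. So the factor $X^{(p,z)}$ contributes a power of $t$ independent of $v$, which $t^\nu$ cancels. This proves the first equality. The second follows from \eqref{eq:a} and $p\cdot v=0$.
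\end{proof}

The lemma also shows why $C_a$ is unique. In a nonzero sum $\sum\lambda_aE_a$ with $\lambda_a\in t\Z[t]$, choose $a$ with $\lambda_a\neq0$ and $a_{n+1}+\dots+a_{2n}$ minimal. The coefficient of $X^a$ is then $\lambda_a$, so the sum is not bar-invariant.

\begin{lemma}\label{lem:lattice}
If $c,p,q\in\N^n$ and $z\in\Z^n$, then $M(c;p,q,z)\in\cL$.
\end{lemma}

\begin{proof}
We use induction on $\sum_kc_k$. If $c\cdot(p+q)=0$, then $M(c;p,q,z)=M(c;p+q,0,z)$ is a standard monomial. Otherwise choose $k$ with $c_k>0$ and $p_k+q_k>0$, and put $\eps=\eps_k$. The two Pascal rules $\qb cv=t^{\mp v_k}\qb{c-\eps}{v}+t^{\pm(c_k-v_k)}\qb{c-\eps}{v-\eps}$ give
\[
M(c;p,q,z)=\sum_{v+w=c-\eps}\qb{c-\eps}{v}
\Bigl(t^{\mp v_k}\,T_{p,q,z}(v,w+\eps)+t^{\pm w_k}\,T_{p,q,z}(v+\eps,w)\Bigr).
\]
If $p_k>0$, take the upper signs and apply \eqref{eq:shift} with $(\alpha,\beta)=(\eps,0)$. The result is
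\[
t^{q_k}M(c-\eps;\,p-\eps+A^T\eps,\,q,\,z)+t^{p_k+c_k-1}M(c-\eps;\,p-\eps,\,q+A\eps,\,z+\eps).
\]
If $q_k>0$, take the lower signs and $(\alpha,\beta)=(0,\eps)$. The result is
\[
t^{q_k+c_k-1}M(c-\eps;\,p+A^T\eps,\,q-\eps,\,z)+t^{p_k}M(c-\eps;\,p,\,q-\eps+A\eps,\,z+\eps).
\]
In either case both terms lie in $\cL$ by induction.
\end{proof}

\section{The decomposition theorem}\label{sec:dt}

Varieties are complex, and sheaves and cohomology have coefficients in $\Q$. We use the decomposition and relative hard Lefschetz theorems in the following form; see \cite[6.2.5, 6.2.10]{BBD} and \cite[\S1.6]{dCM}.

\begin{quote}
\emph{Let $\pi:Y\to R$ be a projective morphism, with $Y$ smooth and irreducible. Then $K=\mathbf R\pi_*\Q[\dim Y]$ is a finite direct sum of shifts $\IC_Z(\mathcal S)[s]$, where $Z\subseteq R$ is closed and irreducible and $\mathcal S$ is a simple local system on a smooth dense open subset of $Z$. If $\lambda_s$ is the multiplicity of $\IC_Z(\mathcal S)[s]$ in $K$, then $\sum_s\lambda_st^s$ is symmetric and unimodal.}
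\end{quote}

The last assertion holds because a relatively ample class $\ell$ gives isomorphisms $\ell^s:{}^pH^{-s}(K)\to{}^pH^s(K)$ for $s\ge0$, and hence injections $\ell:{}^pH^{-s-2}(K)\to{}^pH^{-s}(K)$.

For a constructible complex $K$ on $R$ and a point $y\in R$, put
\[
P_y(K)=\sum_s\dim\mathcal H^{-s}(K)_y\;t^s,\qquad\text{so that}\quad P_y(K[1])=tP_y(K).
\]
The intersection complex $\IC_Z=\IC_Z(\Q)$ is supported on $Z$ and equals $\Q[\dim Z]$ on its smooth locus. It satisfies $\mathcal H^{-s}=0$ for $s>\dim Z$, and $\dim\operatorname{supp}\mathcal H^{-s}<s$ for $s<\dim Z$, where $\dim\emptyset=-\infty$ \cite[\S2]{dCM}. Therefore, if $Z\ne Z'$ are closed and irreducible and $y$ is a general point of $Z$,
\begin{equation}\label{eq:IC}
P_y(\IC_Z)=t^{\dim Z},\qquad P_y(\IC_{Z'})\in t^{\dim Z+1}\,\N[t],
\end{equation}
and $P_y(\IC_{Z'})=0$ unless $Z'\supsetneq Z$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

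Fix $a$, and let $c,p,z$ be as in \eqref{eq:def}. From now on $0\le v\le c$ and $w=c-v$. By \eqref{eq:a} and $p\cdot v=0$,
\begin{equation}\label{eq:f}
f(v)=(c-A^Tc-v)\cdot v+v\cdot Av=w\cdot v-w\cdot Av .
\end{equation}

\subsection*{Step 1. The maps}
Let $W_k=\mathbb C^{c_k}$ and $R=\bigoplus_{h:j\to k}\Hom(W_k,W_j)$. Note that the maps go against the arrows. For $y=(y_h)\in R$ define
\[
I_j(y)=\sum_{h\text{ starts at }j}\operatorname{im}y_h\subseteq W_j,\qquad
N_j(y)=\bigcap_{h\text{ ends at }j}\ker y_h\subseteq W_j ,
\]
where an empty intersection is $W_j$. Put $G_v=\prod_j\Gr(v_j,W_j)$ and
\[
Y_v=\{(V,y)\in G_v\times R:\ I_j(y)\subseteq V_j\subseteq N_j(y)\text{ for all }j\}.
\]
This is the total space of the vector bundle $\cE_v$ on $G_v$ with fibre $\bigoplus_{h:j\to k}\Hom(W_k/V_k,V_j)$. So $Y_v$ is smooth and irreducible of dimension $d_v=w\cdot v+w\cdot Av$. The projection $\pi_v:Y_v\to R$ is projective. Put $K_v=\mathbf R\pi_{v*}\Q[d_v]$.

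Say that $y$ has \emph{type} $(u,r)$ if, for all $j$,
\[
I_j(y)\subseteq N_j(y),\qquad \dim I_j(y)=u_j,\qquad \dim W_j/N_j(y)=r_j .
\]
Every point in the image of $\pi_v$ has a type. For $y$ of type $(u,r)$,
\begin{equation}\label{eq:fibre}
\pi_v^{-1}(y)=\prod_j\Gr\bigl(v_j-u_j,\ N_j(y)/I_j(y)\bigr).
\end{equation}

\subsection*{Step 2. There is no monodromy}
The cohomology ring of a nonempty fibre \eqref{eq:fibre} is generated by the Chern classes of the tautological bundles $V_j/I_j(y)$. These equal the Chern classes of the $V_j$, since $I_j(y)$ is constant along the fibre. So $H^s(G_v)\to H^s(\pi_v^{-1}(y))$ is onto for all $y$ and $s$.

By proper base change, restriction from $G_v\times R$ to $Y_v$ therefore makes $\mathbf R^s\pi_{v*}\Q$ a quotient of the constant sheaf with stalk $H^s(G_v)$. Suppose a shift of $\IC_Z(\mathcal S)$ is a summand of $K_v$. Then $\mathcal S$ is a summand of the restriction of some $\mathbf R^s\pi_{v*}\Q$ to a dense open subset of $Z$. Thus $\mathcal S$ is a quotient of a constant sheaf, and is constant. The decomposition theorem now gives
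\begin{equation}\label{eq:dec}
P_y(K_v)=\sum_Z m_{v,Z}\,P_y(\IC_Z)\qquad(y\in R).
\end{equation}
Here $m_{v,Z}\in\N[t^{\pm1}]$ records the multiplicities of the shifts of $\IC_Z$ in $K_v$, and is symmetric and unimodal.

Call $Z$ a \emph{support} if $m_{v,Z}\neq0$ for some $v$. There are finitely many supports. One of them is $\{0\}$, because $Y_0$ is a single point over $0$. Define
\[
L_Z=\sum_v m_{v,Z}\,X^{a+\tilde Bv},\qquad
F_y=\sum_vP_y(K_v)\,X^{a+\tilde Bv}=\sum_ZP_y(\IC_Z)\,L_Z .
\]
Each $L_Z$ is bar-invariant. We will show that $L_{\{0\}}=C_a$.

\subsection*{Step 3. The stalks}
Let $y$ have type $(u,r)$, and put
\[
c'=c-u-r\in\N^n,\qquad \delta=u\cdot r+(u+r)\cdot c'+r\cdot Au .
\]
We claim that
\begin{enumerate}
\item[(i)] the set of points of type $(u,r)$ has dimension at most $\delta$;
\item[(ii)] $F_y\in t^\delta\cL$.
\end{enumerate}

A point of type $(u,r)$ is obtained by choosing flags $I_j\subseteq N_j\subseteq W_j$ and then a map $W_k/N_k\to I_j$ for each arrow $j\to k$. The flags form a variety of dimension $u\cdot r+(u+r)\cdot c'$, and the maps form a vector bundle of rank $r\cdot Au$ over it. This proves (i).

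For (ii), note that the fibre \eqref{eq:fibre} is nonempty exactly when $v=v'+u$ and $w=w'+r$, with $v',w'\in\N^n$ and $v'+w'=c'$. Since $\sum_s\dim H^s(\Gr(l,m))\,t^{-s}=t^{-l(m-l)}\qb ml$, proper base change gives $P_y(K_v)=t^{d_v-w'\cdot v'}\qb{c'}{v'}$. As $w\cdot v-w'\cdot v'=u\cdot r+r\cdot v'+u\cdot w'$, this means that
\[
P_y(K_v)\,X^{a+\tilde Bv}=\qb{c'}{v'}\,t^{\,u\cdot r+r\cdot v'+u\cdot w'}\,T_{p,0,z}(v'+u,\,w'+r).
\]
Apply \eqref{eq:shift} with $(\alpha,\beta)=(u,r)$. Since $p\cdot u=0$, the powers of $t$ add up to $\delta$, and we obtain
\begin{equation}\label{eq:stalk}
F_y=t^\delta\,M(c';\ p+A^Tr-u,\ Au-r,\ z+u).
\end{equation}
For an arrow $h:j\to k$, the map $y_h$ factors through $W_k/N_k(y)\to I_j(y)$, so its rank is at most $\min(r_k,u_j)$. Therefore
\[
u_j\le\sum_{h\text{ starts at }j}\operatorname{rank}y_h\le(A^Tr)_j,\qquad
r_k\le\sum_{h\text{ ends at }k}\operatorname{rank}y_h\le(Au)_k .
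\]
So Lemma~\ref{lem:lattice} applies to \eqref{eq:stalk}, which proves (ii).

The origin has type $(0,0)$. In that case \eqref{eq:stalk} and Lemma~\ref{lem:E} give $F_0=E_a$.

\subsection*{Step 4. Triangularity}
Let $Z$ be a support. It lies in the image of some $\pi_v$, and ranks are constant on a dense open subset of $Z$. So the general points of $Z$ have a common type $(u,r)$, and $\dim Z\le\delta$ by (i). For a general point $y\in Z$, (ii) now gives $t^{-\dim Z}F_y\in\cL$. On the other hand, \eqref{eq:IC} gives
\begin{equation}\label{eq:tri}
t^{-\dim Z}F_y\in L_Z+\sum_{Z'\supsetneq Z}t\,\N[t]\,L_{Z'} .
\end{equation}
By descending induction on $\dim Z$, every $L_Z$ lies in $\cL$. For $Z=\{0\}$, \eqref{eq:tri} then says that $L_{\{0\}}\in E_a+t\cL$. Since $L_{\{0\}}$ is bar-invariant, $L_{\{0\}}=C_a$.

\subsection*{Step 5. Conclusion}
We have shown that $C_a$ has the stated form, with $e_v=m_{v,\{0\}}$ for $0\le v\le c$ and all other coefficients zero. So $e_v$ is symmetric and unimodal. By \eqref{eq:dec} at $y=0$, it is bounded coefficientwise by
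\[
P_0(K_v)=t^{\,w\cdot Av}\qb cv .
\]
By \eqref{eq:f}, all exponents of this polynomial lie in $-f(v)+2\N$. The same then holds for $e_v$, and symmetry gives $\deg e_v\le f(v)$. A nonzero symmetric Laurent polynomial has nonnegative degree, so $e_v\ne0$ implies $f(v)\ge0$. \qed

\section{Complement: exact degrees and support}\label{sec:exact}

Keep the notation of Section~\ref{sec:proof}, and let $\eta_v\in H^*(G_v)$ be the top Chern class of $\cE_v$. Recall that $e_v=0$ unless $0\le v\le c$.

\begin{theorem}\label{thm:exact}
For $0\le v\le c$,
\[
e_v=\sum_{s\ge0}\dim\bigl(\eta_v\cdot H^{2s}(G_v)\bigr)\,t^{\,f(v)-2s}.
\]
Moreover, $e_v\ne0$ if and only if every complex representation of $Q$ with dimension vector $c$ has a subrepresentation with dimension vector $v$. In that case $e_v$ is monic of degree exactly $f(v)$.
\end{theorem}

The proof computes multiplicities as ranks of intersection forms, following de Cataldo and Migliorini \cite{dCM2}. It then uses the Chern class argument of Crawley-Boevey \cite{CB}.

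\begin{proof}
Let $\iota:\{0\}\to R$ be the inclusion, and consider the natural map $H^s(\iota^!K)\to H^s(\iota^*K)$. For $K=\IC_{\{0\}}$ it is an isomorphism. For $K=\IC_Z$ with $Z\ne\{0\}$ it is zero: the target vanishes for $s\ge0$ by \eqref{eq:IC}, and the source vanishes for $s\le0$ because $\IC_Z$ is Verdier self-dual. So for $K=K_v$ its rank is the coefficient of $t^{-s}$ in $e_v$.

The fibre $\pi_v^{-1}(0)$ is the zero section $G_v\subseteq Y_v$. By proper base change, the map for $K_v$ is the restriction $H^{s+d_v}(Y_v,Y_v\setminus G_v)\to H^{s+d_v}(G_v)$. Since $d_v-2\operatorname{rank}\cE_v=f(v)$, the Thom isomorphism identifies it with multiplication by $\eta_v$ on $H^{s+f(v)}(G_v)$. This proves the formula. It follows that $e_v\ne0$ if and only if $\eta_v\ne0$, and that the leading term of $e_v$ is then $t^{f(v)}$.

A representation $x\in\bigoplus_{h:j\to k}\Hom(W_j,W_k)$ of $Q$ defines a section of the dual bundle $\cE_v^*$, whose fibre is $\bigoplus_{h:j\to k}\Hom(V_j,W_k/V_k)$. The zeros of this section are the subrepresentations of $x$ with dimension vector $v$. If some $x$ has none, then $\eta_v=0$. Suppose that every $x$ has one. These sections span every fibre of $\cE_v^*$, so by generic smoothness a general one is transverse to the zero section. Its zero locus is a nonempty smooth projective subvariety with class $\pm\eta_v$. Such a subvariety has positive degree, so $\eta_v\ne0$.
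\end{proof}

The linear inequalities stated after Theorem~1.1 of \cite{Li} also follow: if $e_v\neq0$, then
\[
v_j\le[-a_j]_++(A^Tv)_j\qquad\text{for every vertex }j.
\]
This is clear if $c_j=0$. Otherwise $p_j=0$, and we choose $x$ so that the map $W_j\to\bigoplus W_k$ formed by the arrows starting at $j$ has maximal rank. By \eqref{eq:a} its kernel has dimension $[-a_j]_+$. Restricting the map to a subrepresentation with dimension vector $v$ gives the inequality. (At sources, \cite{Li} prints $[a_j]_+$. The element $C_{-\eps_j}=X'_j$ shows that $[-a_j]_+$ is meant.)

For an example, take the quiver $1\rightrightarrows3\leftleftarrows2$ and $a=(4,3,-3,0,0,0)$, so that $c=(2,3,3)$. For $v=(0,1,2)$ we have $f(v)=2$ and $G_v=\mathbb P^2\times\mathbb P^2$, and $\eta_v=(\xi+\zeta)^2$ in $\Q[\xi,\zeta]/(\xi^3,\zeta^3)$. Multiplication by $\eta_v$ has ranks $1,2,1$ on $H^0,H^2,H^4$. So $e_v=t^2+2+t^{-2}$, in agreement with the second example in \cite[\S6]{Li}.

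\begin{thebibliography}{99}

\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{BZ} A.~Berenstein and A.~Zelevinsky, \emph{Triangular bases in quantum cluster algebras}, Int. Math. Res. Not. (2014), no.~6, 1651--1688; arXiv:1206.3586.

\bibitem{CB} W.~Crawley-Boevey, \emph{Subrepresentations of general representations of quivers}, Bull. London Math. Soc. \textbf{28} (1996), 363--366.

\bibitem{dCM2} M.~A.~de Cataldo and L.~Migliorini, \emph{The Hodge theory of algebraic maps}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 693--750.

\bibitem{dCM} M.~A.~de Cataldo and L.~Migliorini, \emph{The decomposition theorem, perverse sheaves and the topology of algebraic maps}, Bull. Amer. Math. Soc. \textbf{46} (2009), 535--633; arXiv:0712.0349.

\bibitem{KL} D.~Kazhdan and G.~Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. \textbf{36} (1980), 185--203.

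\bibitem{KQ} Y.~Kimura and F.~Qin, \emph{Graded quiver varieties, quantum cluster algebras and dual canonical basis}, Adv. Math. \textbf{262} (2014), 261--312.

\bibitem{LLRZ} K.~Lee, L.~Li, D.~Rupel and A.~Zelevinsky, \emph{Greedy bases in rank 2 quantum cluster algebras}, Proc. Natl. Acad. Sci. USA \textbf{111} (2014), 9712--9716; arXiv:1405.2311.

\bibitem{Li2} L.~Li, \emph{Nakajima's quiver varieties and triangular bases of rank-2 cluster algebras}, arXiv:2208.12307.

\bibitem{Li} L.~Li, \emph{Nakajima's quiver varieties and triangular bases of bipartite cluster algebras}, arXiv:2405.08234.

\bibitem{Lu} G.~Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{4} (1991), 365--421.

\bibitem{Na} H.~Nakajima, \emph{Quiver varieties and cluster algebras}, Kyoto J. Math. \textbf{51} (2011), 71--126.

\bibitem{Qin} F.~Qin, \emph{Compare triangular bases of acyclic quantum cluster algebras}, Trans. Amer. Math. Soc. \textbf{372} (2019); arXiv:1606.05604.

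\end{thebibliography}

\end{document}
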